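\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\YMH}{\mathcal{YMH}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Moduli space of twisted holomorphic maps for compact Lie groups: compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Hamiltonian $G$-manifold, where $G$ is any compact Lie group, and let $L\subset X$ be an invariant Lagrangian. We compactify the space of twisted holomorphic maps of bounded energy with boundary on $L$, when the closed or bordered domain varies in the Deligne--Mumford space. The holonomy at the marked points is arbitrary, and $X$ may be noncompact if it is convex. This extends the theorems of Mundet--Tian and Xu for $G=S^1$. For larger groups a neck converges to a chain of gradient segments of several commuting Hamiltonians, followed in lexicographic order. At most $\operatorname{rank}G$ Hamiltonians are needed, and this bound is attained for tori of every dimension.
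\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisted holomorphic maps, or symplectic vortices, arise when the Cauchy--Riemann equation is coupled to a gauge field. Mundet i Riera \cite{Mu} and Cieliebak--Gaio--Salamon \cite{CGS} introduced them in order to define Gromov--Witten type invariants of Hamiltonian group actions.

Let a compact Lie group $G$ act on $(X,\omega)$ with moment map $\mu$, preserving a compatible almost complex structure $J$ and a Lagrangian $L$. A twisted holomorphic map from a Riemann surface $\Sigma$ with a two-form $\nu\ge0$ consists of a principal $G$-bundle $P$, a connection $A$ and a section $\phi$ of $P\times_GX$ such that
\begin{equation}\label{eq}
\overline\partial_A\phi=0,\qquad F_A+\mu(\phi)\nu=0,\qquad \phi(\partial\Sigma)\subset P\times_GL .
\end{equation}
Its energy is the Yang--Mills--Higgs functional
\[
\YMH=\int|d_A\phi|^2+2\int|\mu(\phi)|^2\nu .
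\]

Invariants with splitting properties require a compactification in which the domain may degenerate. For a fixed closed domain, Ott \cite{Ott} proved compactness for every $G$. For varying domains and $G=S^1$, it was proved by Mundet--Tian \cite{MT} in the closed case and by Xu \cite{Xu} in the bordered case. In these two works the sides of a node may be joined by a broken gradient line of the moment map.

The closest work for larger groups is that of Song \cite{So}, who studies Yang--Mills--Higgs fields on degenerating smooth closed surfaces, with $G$ connected. He computes the energy of a neck and describes its limit by a geodesic with potential. He applies this to twisted holomorphic maps, extending to such $G$ the observation that a neck carries no energy and follows gradient lines. We therefore do not claim the absence of energy loss as new in that setting. To our knowledge, a description of the whole neck at all scales, and a class of limit objects that is itself closed under limits, have not been given beyond $G=S^1$.

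We provide both. Our main result, Theorem \ref{main}, says that \emph{for every compact Lie group, every sequence of stable twisted holomorphic maps of bounded energy, with values in a fixed compact set, has a subsequence that converges without loss of energy to a stable twisted holomorphic map}. The group may be nonabelian and disconnected, the boundary may be empty, and no condition is imposed on the holonomy at marked points. As in \cite{MT,Xu}, compactness is meant sequentially. We do not study the Hausdorff property or gluing.

The new feature is the following. The holonomy around a neck has the form $h\exp(2\pi\xi_n)$ with $\xi_n\to0$, and the section nearly follows the gradient flow of $\langle\mu,\xi_n\rangle$. In rank greater than one, $\xi_n$ can have several scales:
\[
\xi_n=\epsilon_{n,1}\zeta_1+\epsilon_{n,2}\zeta_2+\cdots,\qquad \epsilon_{n,1}\gg\epsilon_{n,2}\gg\cdots .
\]
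The limit follows $\langle\mu,\zeta_1\rangle$. While it lies in the critical set of this function it follows $\langle\mu,\zeta_2\rangle$, and so on. Section \ref{sec:ex} shows that this happens, so broken gradient lines of a single Hamiltonian do not suffice.

The proof rests on two estimates. Theorem \ref{chains} bounds the length of an approximate gradient line of $\langle\mu,\xi\rangle$ uniformly in $\xi$, and identifies all limits. For exact trajectories in definable families, such length bounds are due to D'Acunto--Kurdyka \cite{DK}; our argument is independent of theirs and allows integrable errors. Theorem \ref{neck} shows that a neck is an approximate gradient line. It adapts the isoperimetric method of \cite[Chapter 4]{MS} and treats cylinders and strips together. The monotonicity argument that bounds the number of bubbles comes from \cite{MT}. The device of adding marked points is used there and in \cite{FO,Xu}.

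\subsection{Notations}
We identify $\g$ with $\g^*$ by an invariant inner product, and absorb into $\mu$ the central constant that is often written in \eqref{eq}. For $\xi\in\g$, let $\X_\xi$ be the infinitesimal action and $\mu_\xi=\langle\mu,\xi\rangle$. The metric on $X$ is $\omega(\cdot,J\cdot)$, and $\nabla\mu_\xi=J\X_\xi$. The fixed sets of $h\in G$ are $X^h$ and $\g^h$. The Lagrangian $L$ is a closed subset of $X$.

\subsection{Conventions}
We fix a compact invariant set $Q\subset X$, in which all paths and sections take their values. If $X$ is compact, take $Q=X$. A \emph{solution} is a smooth solution of \eqref{eq}. We regard $\phi$ also as an equivariant map $P\to X$; in a trivialization, $d_A\phi=d\phi+\X_A(\phi)$. Constants $c$ may change from line to line. Subsequences are not relabelled.

\subsection{Organization of the paper}
Section 2 collects standard facts. Sections 3 and 4 prove the two estimates. Stable objects are defined in Section 5, their bubbles are counted in Section 6, and their convergence is defined in Section 7. Section 8 proves the main theorem. Section 9 gives the example and treats convex targets.

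\section{Preliminaries}

\subsection{Local estimates}
A family of surfaces with conformal metrics and forms $\nu=f\,\mathrm{vol}$ is \emph{uniform} if the geometry (including that of the boundary), $f$, and each derivative of $f$ are uniformly bounded. Multiplying the metrics by constants $\ge1$ preserves this property.

\begin{lemma}\label{std}
Let $p>2$.
\begin{enumerate}
\item A $W^{1,p}$ solution of \eqref{eq} is gauge equivalent to a smooth one.
\item In a uniform family, a bound for $\|d_A\phi\|_{L^p}$ on a unit ball bounds $d_A\phi$, $F_A$ and their covariant derivatives on the concentric ball of radius $1/2$.
\item Consider solutions on an exhaustion of a surface, with smoothly converging complex structures and forms $\nu_n$. If $d_{A_n}\phi_n$ is locally bounded in $L^p$, then a subsequence converges in $C^\infty_{loc}$ after bundle isomorphisms.
\end{enumerate}
\end{lemma}

This is standard; see \cite[Section 3]{CGMS}, and \cite[Section 2]{WX} for the boundary. The curvature is bounded, so Uhlenbeck's theorem \cite{We} gives local gauges with $d^*A=0$, $*A|_{\partial\Sigma}=0$ and a $W^{1,p}$ bound. One then alternates between the elliptic estimates for the two equations \cite[Appendix B]{MS}, and patches the gauges.

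\begin{lemma}\label{select}
For a uniform family and $0<\epsilon\le1$ there is $\hbar>0$ with the following property. If a solution on the closed ball $B_3(p)$ has $|d_A\phi(p)|\ge\epsilon$, there is $q\in B_2(p)$ with $|d_A\phi(q)|\ge|d_A\phi(p)|$ such that, for $r=\epsilon/|d_A\phi(q)|$,
\[
\sup_{B_r(q)}|d_A\phi|\le 2\epsilon/r,\qquad \int_{B_r(q)}|d_A\phi|^2\ge\hbar .
\]
The constant $\hbar$ depends only on $\epsilon$ and on the uniformity bounds of $B_r(q)$ rescaled to radius one.
\end{lemma}

\begin{proof}
We use Hofer's selection argument. Start with $q=p$. If the first inequality fails at a point, move $q$ there; this at least halves $r$. The process stays in $B_2(p)$, so it stops. After rescaling, $|d_A\phi|$ is at most $2\epsilon$ on the unit ball and equals $\epsilon$ at the centre. Lemma \ref{std} bounds its Lipschitz constant near the centre, which gives the second inequality.
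\end{proof}

\subsection{Frames on cylinders}\label{frames}
Consider a solution on $I\times S^1$, with $S^1=\R/2\pi\mathbb Z$ and $\nu=f\,dt\wedge d\theta$. The lines $\theta=\mathrm{const}$ are called \emph{generators}. A \emph{frame of type $h\in G$} is a section $\kappa$ of the pull-back of $P$ to $I\times\R$ that is parallel along generators and satisfies $\kappa(t,\theta+2\pi)=\kappa(t,\theta)h^{-1}$. In such a frame $A=a\,d\theta$ and $\phi(t,\theta+2\pi)=h\phi(t,\theta)$, and the equations are
\begin{equation}\label{cyl}
\partial_t\phi+J\big(\partial_\theta\phi+\X_a(\phi)\big)=0,\qquad \partial_ta=-f\mu(\phi).
\end{equation}

The \emph{holonomy} of a circle is the type of a frame parallel along it; it is defined up to conjugation. Suppose it is $h\exp(2\pi\xi)$ with $\xi\in\g^h$. Multiplying the parallel frame by $\exp(\theta\xi)$ gives a frame of type $h$ with $a=\xi$ on this \emph{base circle}. On a strip $I\times[0,\pi]$ we can always arrange $a=0$ on a base segment, and we put $h=1$, $\xi=0$.

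\begin{lemma}\label{conj}
For every $\epsilon>0$, the conjugates of the elements $h\exp(2\pi\xi)$ with $\xi\in\g^h$, $|\xi|<\epsilon$, fill a neighbourhood of $h$. For small $\xi\in\g^h$, every element of $\g^{h\exp(2\pi\xi)}$ lies in $\g^h$ and commutes with $\xi$.
\end{lemma}

\begin{proof}
The map $(g,\xi)\mapsto gh\exp(2\pi\xi)g^{-1}$ is a submersion at $(1,0)$, because $\g=\operatorname{im}(\mathrm{Ad}_{h^{-1}}-1)\oplus\g^h$. For the second claim, diagonalize $\mathrm{Ad}_h$ and $\mathrm{ad}_\xi$ simultaneously. An eigenvalue $\lambda e^{2\pi i\alpha}$ of $\mathrm{Ad}_{h\exp(2\pi\xi)}$, with $\alpha$ small, equals $1$ only if $\lambda=1$ and $\alpha=0$.
\end{proof}

\section{Chains of gradient segments}

\begin{defn}
A \emph{flag} is a finite, possibly empty, sequence $\zeta=(\zeta_1,\dots,\zeta_m)$ of pairwise commuting elements of $\g$. Let $V_\zeta(x)$ be the first nonzero vector among $-\nabla\mu_{\zeta_1}(x),\dots,-\nabla\mu_{\zeta_m}(x)$, or $0$ if they all vanish. The \emph{defect} of a rectifiable path, in any Lipschitz parametrization, is
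\[
D_\zeta(\gamma)=\int\dist\big(\dot\gamma,\ \R_{\ge0}V_\zeta(\gamma)\big)\,ds .
\]
A \emph{$\zeta$-chain} is a Lipschitz path $[0,1]\to Q$ of defect zero.
\end{defn}

The defect is additive under concatenation and invariant under monotone reparametrization. We write $D_\xi$ for the flag $(\xi)$. Deleting an entry that is a linear combination of the preceding ones does not change $V_\zeta$, so one may always take $m\le\operatorname{rank}G$.

\subsection{A local model}
Let $\ft$ be the Lie algebra of a torus $T\subset G$.

\begin{lemma}\label{model}
Every $p\in X$ has exponential coordinates $x=(x_0,z_1,\dots,z_l)$, with $z_j\in\mathbb C$, on a ball $B$, and a constant $c$, such that the following holds. For every $\xi\in\ft$ the vector $v=\nabla\mu_\xi(p)$ lies in the $x_0$-subspace, and there are real numbers $a_j$ such that $W(x)=(v,a_1z_1,\dots,a_lz_l)$ satisfies
\begin{equation}\label{W}
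|\nabla\mu_\xi(x)-W(x)|\le c\,|x|\,|W(x)|\qquad(x\in B).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the identity component of the stabilizer of $p$ in $T$, with Lie algebra $\mathfrak s$. Split $T_pX$ orthogonally into the $S$-fixed subspace, with coordinate $x_0$, and complex weight lines. Write $\xi=\xi'+\xi''$ with $\xi'\in\mathfrak s$ and $\xi''\perp\mathfrak s$. In exponential coordinates $\X_{\xi'}$ is linear, and $J_p\X_{\xi'}(x)=(0,a_1z_1,\dots,a_lz_l)$ with $a_j$ real.

The vector $v=J_p\X_{\xi''}(p)$ is $S$-fixed. Also $|\xi''|\le c|v|$, since $\xi''\mapsto\X_{\xi''}(p)$ is injective. Therefore $J_p\X_{\xi''}(x)=v+O(|x||v|)$. Finally $|v|\le|W(x)|$ and $J_x=J_p+O(|x|)$.
\end{proof}

Shrink $B$ so that $c|x|\le1/2$. The critical set of $\mu_\xi$ in $B$ is then the zero set of $W$, which is empty or connected. Cover $Q$ by finitely many such balls for a maximal torus, and conjugate. We obtain $n_0$ such that
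\begin{equation}\label{n0}
\text{for every $\xi\in\g$, the function $\mu_\xi$ has at most $n_0$ critical values on $Q$.}
\end{equation}

Now let $\xi\in\ft$, and let $\gamma=(x_0,z_1,\dots,z_l):[s,s']\to B_r(p)\subset B$ be a Lipschitz path of length $\ell$. Put $\Delta=D_\xi(\gamma)+r\ell$. Project $\dot\gamma$ to the ray through $-\nabla\mu_\xi$ and use \eqref{W}. This gives $\dot\gamma=-\lambda W(\gamma)+e$ with $\lambda\ge0$ and $\int|e|\le c\Delta$. The derivative of $|z_j|$ vanishes almost everywhere on $\{z_j=0\}$, so integration gives
\begin{equation}\label{comp}
\begin{aligned}
x_0(s')-x_0(s)&=-\textstyle\int\lambda v+O(\Delta),\\
|z_j(s')|-|z_j(s)|&=-a_j\textstyle\int\lambda|z_j|+O(\Delta).
\end{aligned}
\end{equation}
Hence $\int\lambda|W|\le c(r+\Delta)$, and so $\ell\le c(r+\Delta)$. For $r$ below a threshold depending only on $p$ we can absorb the term $r\ell$:
\begin{equation}\label{short}
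\ell\le c\big(r+D_\xi(\gamma)\big).
\end{equation}
The constants depend on $p$ but not on $\xi$.

\subsection{Structure and compactness of chains}

\begin{lemma}\label{structure}
Let $\gamma$ be a locally Lipschitz path in $Q$, defined on any interval, with $D_\zeta(\gamma)=0$. Then $\gamma$ has finite length. It is a concatenation of segments, each of which follows a trajectory of some $-\nabla\mu_{\zeta_j}$ inside the common critical set of $\mu_{\zeta_1},\dots,\mu_{\zeta_{j-1}}$. The number of segments is bounded in terms of $n_0$ and $m$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ the path is constant. Let $X_1$ be the critical set of $\mu_{\zeta_1}$. Almost everywhere, $(\mu_{\zeta_1}\circ\gamma)'=-|\nabla\mu_{\zeta_1}||\dot\gamma|$.

Suppose that $\gamma(s),\gamma(s')\in X_1$ have the same value of $\mu_{\zeta_1}$. Then $\gamma$ is locally constant on the open set $(s,s')\setminus\gamma^{-1}(X_1)$, which must therefore be empty. By \eqref{n0}, $\gamma^{-1}(X_1)$ is a union of at most $n_0$ intervals or points. On these the induction hypothesis applies to $(\zeta_2,\dots,\zeta_m)$.

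On each remaining interval, $\gamma$ is a monotone reparametrization of part of a trajectory of $-\nabla\mu_{\zeta_1}$. This part has finite length, because $\mu_{\zeta_1}$ is a Morse--Bott function and $Q$ is compact.
\end{proof}

\begin{thm}\label{chains}
\begin{enumerate}
\item There is $c$ such that $\operatorname{length}(\gamma)\le c(1+D_\zeta(\gamma))$ for all flags $\zeta$ and all rectifiable paths $\gamma$ in $Q$.
\item Let $\zeta^n$ be flags in $\ft$, and let $\gamma_n^1,\dots,\gamma_n^k$ be paths in $Q$ with $D_{\zeta^n}(\gamma^i_n)\to0$. Parametrize them by $[0,1]$ with constant speed. Along a subsequence they converge uniformly to $\zeta$-chains, for one flag $\zeta$ in $\ft$ independent of $i$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to single elements.} Put $\xi(\tau)=\sum_j\tau^j\zeta_j$. At each point, either $\nabla\mu_{\xi(\tau)}$ and $V_\zeta$ both vanish, or the direction of $-\nabla\mu_{\xi(\tau)}$ tends to that of $V_\zeta$ as $\tau\downarrow0$. By dominated convergence, $D_{\xi(\tau)}(\gamma)\to D_\zeta(\gamma)$. So in both parts we may assume that the given flags are single elements, denoted by $\xi$ or $\xi_n$.

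\emph{Step 2: the limit flag.} Let $\xi_n\in\ft$. Along a subsequence, either $\xi_n=0$ or $\xi_n/|\xi_n|\to\zeta_1$. In the second case, repeat with the component of $\xi_n$ orthogonal to $\zeta_1$. We obtain an orthonormal flag $\zeta$ with
\[
\xi_n=\sum_j\epsilon_{n,j}\zeta_j,\qquad \epsilon_{n,j}>0,\qquad \epsilon_{n,j+1}/\epsilon_{n,j}\to0 .
\]
At each $p$, either $\nabla\mu_{\xi_n}(p)=0=V_\zeta(p)$ for all $n$, or the direction of $-\nabla\mu_{\xi_n}(p)$ tends to that of $V_\zeta(p)$.

\emph{Step 3: if $\gamma_n$ are uniformly Lipschitz, $\gamma_n\to\gamma$ locally uniformly, and $D_{\xi_n}(\gamma_n)\to0$, then $D_\zeta(\gamma)=0$.} Let $s$ be an interior point where $\gamma$ is differentiable, and use Lemma \ref{model} at $p=\gamma(s)$. On the intervals $[s,s+\eta]$ and $[s-\eta,s]$, the paths $\gamma_n$ have $\Delta\le c\eta^2+o(1)$. We pass to the limit in \eqref{comp}.

If $a_j\ge0$ for infinitely many $n$, we get $|z_j(s+\eta)|\le c\eta^2$. Otherwise we get $|z_j(s-\eta)|\le c\eta^2$. In either case $\dot z_j(s)=0$. The first line of \eqref{comp} and Step 2 show that $x_0(s+\eta)$ is within $c\eta^2$ of the ray $\R_{\ge0}V_\zeta(p)$. Thus $\dot\gamma(s)$ lies on this ray.

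\emph{Step 4: proof of (1).} Suppose there are paths of lengths $\ell_n$ and defects $D_n$ with $m_n^2:=\ell_n/(1+D_n)\to\infty$. Cutting them into pieces of length $m_n$, we find a piece $\gamma_n$ of defect at most $2/m_n$. After conjugation, all $\xi_n$ lie in the Lie algebra of one maximal torus. Parametrize $\gamma_n$ by arc length. A subsequence converges locally uniformly to $\gamma:[0,\infty)\to Q$, and $D_\zeta(\gamma)=0$ by Step 3.

By Lemma \ref{structure}, $\gamma(s)$ tends to a point $p$ as $s\to\infty$. Given $r>0$, we therefore have $\gamma_n([s,s+1])\subset B_r(p)$ for some $s$ and all large $n$. Then \eqref{short} gives $1\le c(r+o(1))$, which is false for small $r$.

Part (2) follows from (1), the Arzel\`a--Ascoli theorem and Step 3.
\end{proof}

\section{Twisted holomorphic pairs from cylinders and strips}

\subsection{Short twisted loops}

\begin{lemma}\label{loops}
Fix $h\in G$. Let $\gamma:\R\to Q$ be smooth, with $\gamma(\theta+2\pi)=h\gamma(\theta)$ and with sufficiently small length $\ell$ over one period.
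\begin{enumerate}
\item For $\xi\in\g^h$ we have $\big|\int_0^{2\pi}\langle\X_\xi(\gamma),\dot\gamma\rangle\,d\theta\big|\le c|\xi|\ell^2$.
\item There is a number $\A(\gamma)$ with $|\A(\gamma)|\le c\ell^2$ such that, in smooth families, $\frac d{dt}\A(\gamma_t)=\int\omega(\partial_t\gamma,\partial_\theta\gamma)\,d\theta$.
\end{enumerate}
Part (2) also holds for short paths with both ends on $L$.
\end{lemma}

\begin{proof}
Near a fixed point, $h$ is linear in exponential coordinates. By compactness, $\dist(x,X^h)\le c\dist(x,hx)$ for $x\in Q$ with $\dist(x,hx)$ small. So $\gamma$ lies within $c\ell$ of a point $p\in X^h$.

On a ball of fixed radius around $p$, the radial homotopy operator commutes with $h$. It writes an $h$-invariant one-form $\beta$ as $d\chi+\beta'$, with $\chi$ invariant and $|\beta'(x)|\le c|x|\sup|d\beta|$. Since $\chi(\gamma(2\pi))=\chi(\gamma(0))$, we get
\begin{equation}\label{beta}
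\Big|\int_0^{2\pi}\gamma^*\beta\Big|\le c\,\ell^2\sup|d\beta| .
\end{equation}
Taking $\beta=\langle\X_\xi,\cdot\rangle$ proves (1).

The same operator gives an invariant primitive $\alpha$ of $\omega$ with $|\alpha(x)|\le c|x|$. Put $\A(\gamma)=\int_0^{2\pi}\gamma^*\alpha$. Another choice of $p$ changes $\alpha$ by a closed invariant form, so it does not change $\A$, by \eqref{beta}. In the variation of $\A$ the two boundary terms cancel by invariance.

For paths, use the radial primitive in a chart centred on $L$ in which $L$ is linear. It vanishes on $L$, and two such primitives differ by the differential of a function that is constant on $L$.
\end{proof}

\begin{cor}\label{fix}
If $\xi\in\g^h$ is small and $x\in Q$ is fixed by $h\exp(2\pi\xi)$, then $\X_\xi(x)=0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{loops}(1) to $\gamma(\theta)=\exp(-\theta\xi)x$. As $\dot\gamma=-\X_\xi(\gamma)$, it gives $\int|\dot\gamma|^2\le c|\xi|\int|\dot\gamma|^2$.
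\end{proof}

\subsection{Necks with small energy density}
Let $\delta(t)$ be the distance from $t\in I$ to the finite endpoints of $I$, with $\delta=\infty$ if $I=\R$.

\begin{thm}\label{neck}
For each $h\in G$ there is $0<\epsilon(h)\le1$ with the following property. Consider a uniform family of flat cylinders $I\times S^1$ and solutions on them, written in frames of type $h$. Suppose that $a=\xi+b$ with $\xi\in\g^h$ constant, and that
\[
|\xi|\le\epsilon(h),\qquad |b|\le\epsilon(h)e^{-\delta},\qquad |d_A\phi|\le\epsilon(h).
\]
Then there are $c,\sigma>0$, depending only on $h$ and the family, such that
\[
|\partial_\theta\phi|+|\partial_t\phi+\nabla\mu_\xi(\phi)|\le c\,e^{-\sigma\delta}.
\]
The same holds on strips, with $h=1$ and $\xi=0$.
\end{thm}

\begin{proof}
By exhaustion we may take $I=[p,q]$. We have $|\partial_\theta\phi|\le c\,\epsilon(h)$, so Lemma \ref{loops} applies to $\phi(t,\cdot)$. Put $E(t)=\int|\partial_\theta\phi|^2d\theta$ and $\A(t)=\A(\phi(t,\cdot))$, so that $|\A|\le cE$. By \eqref{cyl} and Lemma \ref{loops},
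\[
\A'=E+\int\langle\X_\xi+\X_b,\partial_\theta\phi\rangle\,d\theta
\ge E-c|\xi|E-c\,e^{-\delta}E^{1/2}\ge\tfrac12E-c\,e^{-2\delta}
\]
if $\epsilon(h)$ is small. Hence $U(s)=\int_{p+s}^{q-s}E\,dt$ satisfies
\[
U(s)\le c\big(E(p+s)+E(q-s)\big)+c\,e^{-2s}=-c\,U'(s)+c\,e^{-2s}.
\]
The first inequality gives $U(0)\le c$. It follows that $U(s)\le ce^{-4\sigma s}$ for some $0<\sigma\le1/4$.

Put $Y=\partial_\theta\phi+\X_b(\phi)=d_A\phi(\partial_\theta)-\X_\xi(\phi)$. The first expression shows that $\int_{\{\delta\ge s\}}|Y|^2\le ce^{-4\sigma s}$. The second, with Lemma \ref{std} and the bound on $a$, shows that $|Y|$ is bounded and uniformly Lipschitz on $\{\delta\ge1\}$. So at a point with $\delta\ge2$, the value $|Y|^4$ is at most $c$ times the integral of $|Y|^2$ over the unit ball. Thus $|Y|\le ce^{-\sigma\delta}$; for $\delta\le2$ this is trivial. Finally, $\partial_t\phi+\nabla\mu_\xi(\phi)=-JY$.
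\end{proof}

We shrink $\epsilon(h)$ so that Corollary \ref{fix} holds for $|\xi|\le\epsilon(h)$.

\subsection{Limits at punctures}
For connected $G$, sharp decay rates at interior punctures were found by Chen--Song \cite{CS}. Removal of singularities is treated in \cite{Ott,WX,Xu}. What we need follows directly from Theorem \ref{neck}.

\begin{cor}\label{puncture}
Consider a solution of finite energy on a punctured disc or half disc, with $\nu$ smooth across the puncture. Use the coordinate $z=e^{-t-i\theta}$. There are $h\in G$ and a frame of type $h$ in which $|a|\le ce^{-2t}$ and $\phi$ converges, as $t\to\infty$, to a point of $X^h$. For a half disc, $h=1$ and the point lies in $L$. If $h=1$, the solution extends smoothly over the puncture after a gauge transformation.
\end{cor}

\begin{proof}
All derivatives of $f$ are $O(e^{-2t})$. By Lemma \ref{select} and finiteness of the energy, $|d_A\phi|\to0$. By Lemma \ref{std}, the covariant derivatives of $\mu(\phi)$ are bounded. Differentiating $\partial_ta=-f\mu(\phi)$ gives $\partial_t\partial_\theta^ja=O(e^{-2t})$, by induction on $j$. So $A$ has a smooth limit on the circle at infinity.

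Take this circle as base circle, with $\xi=0$. Then $a$ and its first derivatives are $O(e^{-2t})$, and Theorem \ref{neck} gives $|d\phi|\le ce^{-\sigma t}$. If $h=1$, then in the coordinate $z$ the form $a\,d\theta$ is Lipschitz and $\phi\in W^{1,p}$ for some $p>2$. Lemma \ref{std}(1) applies.
\end{proof}

\section{Definition of stable twisted holomorphic maps}

\subsection{Prestable curves and volume forms}
Fix a topological type in the stable range: the genus, the number of boundary circles (possibly zero), and the numbers of interior and boundary marked points. We use prestable marked bordered curves and the compactness of their Deligne--Mumford spaces, as in \cite{Liu}. \emph{Special points} are nodes and marked points.

We adopt one convention. A boundary circle shrunk to a point, which \cite{Xu} calls a node of type 2, is recorded as a disc attached at an interior node. A disc whose only special point is an interior node is called a \emph{cap}. In the usual stabilization $C^{st}$, caps become nodes of type 2 again. Components contracted in $C^{st}$ are \emph{bubbles}.

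As in \cite{MT,Xu}, fix a smooth Hermitian metric on the universal curve, using complex doubles in the bordered case. Let $\nu_C$ be the pull-back of its area form to $C$, averaged under the involution of the double. It vanishes on bubbles, so \eqref{eq} says that $A$ is flat there.

An interior node is a \emph{tree node} if it cuts off a tree of spheres without marked points. Otherwise it is a \emph{connecting node}. The interior nodes, interior marked points and type 2 nodes of $C^{st}$ will be called \emph{poles}. Each connecting node lies over a pole $w$. Those over $w$ are linearly ordered, and consecutive ones are joined by \emph{connecting spheres}. If $w$ is of type 2, the string ends in a \emph{terminal disc}.

\subsection{Collars and gluing data}
Let $C^\circ$ be the normalization of $C$ with the special points removed. Add to each end of $C^\circ$ its circle or interval at infinity. At each node, join the two ends by a \emph{collar} $[0,1]\times S^1$ or $[0,1]\times[0,\pi]$, attached by isometries compatible with the orientation. At each marked point, attach a collar along one side. Call the resulting surface $\widetilde C$. The rotation used at an interior node is part of the data.

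\begin{defn}\label{def}
A \emph{prestable twisted holomorphic map} $\CC$ consists of $C$, $\widetilde C$, a principal bundle $P\to\widetilde C$, a connection $A$ and a continuous section $\phi$, subject to the following conditions.
\begin{enumerate}
\item On $C^\circ$, the pair $(A,\phi)$ is a solution of finite energy for $\nu_C$. It is extended to infinity by Corollary \ref{puncture}.
\item On a collar, $(P,A)$ is pulled back from the circle or interval, and $\phi$ is parallel in the $\theta$-direction. In a parallel frame, $\phi$ is thus a path in $Q$. This \emph{collar path} is Lipschitz, and is taken up to monotone reparametrization.
\item The collar paths at tree nodes and at boundary special points are constant.
\end{enumerate}
By induction from the leaves, the holonomy at a tree node is trivial. So the solution extends smoothly over tree nodes and boundary special points. For a pole $w$, let $Z_w$ be the annulus formed by the connecting spheres, the terminal disc, and the collars of the connecting nodes and of the marked point over $w$, with all other special points filled in. The connection is flat on $Z_w$. Take a parallel frame on it, of type $k$ say.
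\begin{enumerate}
\setcounter{enumi}{3}
\item There is one flag $\zeta$ in $\g^k$ such that all collar paths in $Z_w$, traversed in the same direction along the annulus, are $\zeta$-chains.
\end{enumerate}
We call $\CC$ \emph{stable} if $d_A\phi\not\equiv0$ on each unstable component other than a cap. Its energy $\YMH(\CC)$ is that of the solution on $C^\circ$.
\end{defn}

A solution of finite energy on a smooth marked curve, with constant collar paths, is stable. For $G=S^1$, condition (4) gives the monotone chains of \cite{MT,Xu}, and the bundle over the collars encodes their gluing data. A constant cap is a type 2 node whose chain ends on $L$. Those papers also require the holonomy at interior marked points to lie in a finite set, and allow no chains there. Theorem \ref{main} preserves these requirements.

\subsection{Stabilization}
Suppose that $d_A\phi\equiv0$ on an unstable component of $\CC$ that is not a cap. If it has one special point, delete it together with its collar, and fill in the puncture. If it has two, merge it with its two collars into a single collar. Condition (4) persists because the defect is additive. Repeating this produces a stable object of the same energy, the \emph{stabilization} of $\CC$.

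\section{Bounding the number of bubbles}

\begin{thm}\label{bound}
The number of components of a stable twisted holomorphic map of the fixed type with $\YMH\le K$ is bounded in terms of $K$.
\end{thm}

\begin{proof}
By Lemma \ref{conj} there is a finite set $H\ni1$ such that every element of $G$ is conjugate to some $h\exp(2\pi\xi)$ with $h\in H$, $\xi\in\g^h$ and $|\xi|\le\epsilon(h)$. Let $\hbar$ be given by Lemma \ref{select} for $\epsilon=\min_H\epsilon(h)$, on the flat cylinder and strip with $f=0$.

Call an unstable bubble \emph{light} if it is not a cap and has energy less than $\hbar$. After removing two points, a light bubble is an infinite cylinder or strip with a flat connection. Theorem \ref{neck}, with $\delta=\infty$, gives $\partial_\theta\phi=0$ and $\partial_t\phi=-\nabla\mu_\xi(\phi)$ on it. If the holonomy were trivial we could take $\xi=0$, which contradicts stability. So a light bubble is a connecting sphere, and it is a nonconstant gradient line.

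At most $K/\hbar$ unstable bubbles are neither light nor caps. A stable connecting sphere carries a tree whose leaves are such bubbles, so there are at most $K/\hbar$ stable connecting spheres. Hence the light spheres over a pole form at most $2K/\hbar+1$ strings of consecutive spheres.

On one string use a single frame of type $h$ with $a=\xi$. Along the generator $\theta=0$, the collar paths are fixed by $h\exp(2\pi\xi)$. By Corollary \ref{fix} they lie in the critical set of $\mu_\xi$. So $\mu_\xi$ is constant on each of them, and it decreases strictly across each light sphere. By \eqref{n0}, the string has fewer than $n_0$ spheres.

The numbers of poles and caps are bounded by the topological type. So the number of unstable components is bounded. Adding three marked points to each of them gives a stable curve with boundedly many marked points, and such a curve has boundedly many components.
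\end{proof}

\section{Definition of the convergence}

\subsection{Necks}
Let stable marked curves $C_n$, of constant combinatorial type, converge to $C'$ in the Deligne--Mumford space, with no nodes of type 2. Choose plumbing coordinates on a local universal family of $C'$. Then $\widetilde C_n$ consists of a thick part, identified with that of $C'$, and a \emph{neck} $N_{n,y}$ for each special point $y$ of $C'$.

If $y$ is a node that is smoothed in $C_n$, we call it \emph{new}; its neck is a finite cylinder or strip. Otherwise $y$ is \emph{old}; its neck is a collar together with one or two half-infinite cylinders or strips. Let $\delta$ be the distance to the thick part, with $\delta=\infty$ on collars, and put $N_{n,y}(R)=\{\delta\ge R\}$.

Give $C_n^\circ$ conformal metrics that are the flat product metrics on the necks and converge on the thick part. The forgetful map of universal families is holomorphic, so the forms $\nu_{C_n}$ are restrictions of one smooth form on the total space. On a neck, the two plumbing coordinates and their $(t,\theta)$-derivatives are $O(e^{-\delta})$. Therefore
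\begin{equation}\label{f}
|\nabla^jf|\le c_je^{-2\delta}\quad\text{on the necks,}
\end{equation}
and the family is uniform. The same terminology and estimate apply to a convergent sequence $C_n^{st}\to C^{st}$. There the neck of a type 2 node is half of the neck of the double.

\subsection{Convergence}
We allow \emph{auxiliary} marked points. They are treated as punctures with constant collar paths. They are ignored in the definition of $\nu_C$, of bubbles, of poles and of tree nodes.

\begin{defn}
The sequence $\CC_n$ \emph{converges} to $\CC$ if $\CC$ is the stabilization of a prestable object $\CC'=(C',\widetilde C',P,A,\phi)$ with the following property. After adding auxiliary points, the curves $C_n$ are stable and converge to $C'$ as above, and:
\begin{enumerate}
\item[(C1)] There are bundle isomorphisms $\rho_n:P\to P_n$, over compact sets exhausting $C'^\circ$, such that $\rho_n^*(A_n,\phi_n)\to(A,\phi)$ in $C^\infty_{loc}$.
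\item[(C2)] Let $p\in P$ lie over the entrance of a neck. Let $\ell$ and $\ell_n$ be the horizontal lifts, starting at $p$ and $\rho_n(p)$, of the generators through the necks of $\widetilde C'$ and $\widetilde C_n$. Then, after monotone reparametrizations, $\phi_n\circ\ell_n\to\phi\circ\ell$ uniformly, and uniformly in $p$. At a node, the endpoint of $\ell_n$, pulled back by $\rho_n$, converges to the endpoint of $\ell$.
\item[(C3)] For every $y$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\Big(\sup_{N_{n,y}(R)\cap C_n^\circ}|d_{A_n}\phi_n|+\YMH\big(\CC_n;N_{n,y}(R)\big)\Big)=0 .
\]
\end{enumerate}
\end{defn}

Thus (C2) controls the section on the entire neck, as well as the gluing data.

\section{Compactness}

\begin{thm}\label{main}
Let $G$ be any compact Lie group. Fix a topological type in the stable range, a compact invariant set $Q\subset X$, and $K>0$. Every sequence $\CC_n$ of stable twisted holomorphic maps of this type, with values in $Q$ and $\YMH(\CC_n)\le K$, has a subsequence converging to a stable twisted holomorphic map $\CC$ with values in $Q$. Along this subsequence, $\YMH(\CC_n)\to\YMH(\CC)$.

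Suppose that at some interior marked point the holonomies of the $\CC_n$ lie in a fixed conjugacy class, and that all collar paths over this pole are constant. Then the same holds for $\CC$.
\end{thm}

The proof occupies this section.

\subsection{The first limit curve and the spines}\label{spines}
By Theorem \ref{bound} we may assume that the $C_n$ have the same combinatorial type. We may also assume that $C_n^{st}\to C^{st}$.

Let $w$ be a pole of $C^{st}$. Its \emph{spine} is the annulus in $\widetilde C_n$ over the neck of $C_n^{st}$ at $w$, with attached trees removed and their nodes filled in. If $w$ is new, the spine is a finite cylinder. We take as base circle its middle circle, or the circle in $\partial C_n$ if $w$ is of type 2. If $w$ is old, the spine consists of the flat annulus $Z_w$ of $\CC_n$ and one or two half-infinite cylinders. We take a base circle in $Z_w$.

Along a subsequence, the holonomies of the base circles converge to some $h_w\in G$. By Lemma \ref{conj} they are conjugate to $k_n=h_w\exp(2\pi\xi_n)$, with $\xi_n\in\g^{h_w}$ and $\xi_n\to0$. By \S\ref{frames}, \eqref{cyl} and \eqref{f}, the whole spine has a frame $\kappa_n$ of type $h_w$ in which
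\begin{equation}\label{spine}
a_n=\xi_n+b_n,\qquad |b_n|\le ce^{-2\delta_w}.
\end{equation}
Here $\delta_w$ is the distance to the thick part of $C_n^{st}$, and $\delta_w=\infty$ on $Z_w$.

If $w$ is old, let $\zeta^n\subset\g^{k_n}$ be a flag as in Definition \ref{def}(4), for the direction of increasing $t$. If $w$ is new, let $\zeta^n$ be empty. By Lemma \ref{conj}, $\hat\zeta^n=(\xi_n,\zeta^n)$ is a flag in $\g^{h_w}$ for large $n$. Multiplying $\kappa_n$ by a constant in the centralizer of $h_w$, we can put all the $\hat\zeta^n$ in the Lie algebra $\ft_w$ of one maximal torus of this centralizer. By Corollary \ref{fix}, $\X_{\xi_n}$ vanishes along the collar paths. Hence on the collars of the spine
\begin{equation}\label{oldcollar}
\partial_\theta\phi_n=0,\quad\text{and the collar paths are $\hat\zeta^n$-chains.}
\end{equation}

Let $\epsilon_0$ be the least of $\epsilon(1)$ and the numbers $\epsilon(h_w)$.

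\subsection{Adding bubbles}
Put three auxiliary points on each component of $C_n$, and one on each boundary circle of its normalization. The curves become stable, and a subsequence converges to a curve $C'$. There are no type 2 nodes, because a marked boundary circle cannot shrink to a point.

We claim that, after adding finitely many further auxiliary points and passing to a subsequence, there are $M$ and $R$ such that for all large $n$ and all $y$
\begin{equation}\label{good}
|d_{A_n}\phi_n|\le M\ \text{ on }C_n^\circ,\qquad |d_{A_n}\phi_n|\le\epsilon_0\ \text{ on }N_{n,y}(R).
\end{equation}

For a component $S$ of $C'$, let $e(S)$ be the supremum of $\liminf_n\int_U|d_{A_n}\phi_n|^2$ over the open sets $U\Subset S\cap C'^\circ$ on which $|d_{A_n}\phi_n|$ is uniformly bounded. Then $\sum_Se(S)\le K$. Passing to a subsequence does not decrease $e(S)$. Neither does adding auxiliary points, since removing a small disc from $U$ costs arbitrarily little energy.

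If \eqref{good} fails, then along a subsequence there are points $p_n$ of one of two kinds. Either $|d_{A_n}\phi_n(p_n)|\to\infty$; or the derivatives are uniformly bounded, $|d_{A_n}\phi_n(p_n)|>\epsilon_0$ and $\delta(p_n)\to\infty$. Lemma \ref{select}, with $\epsilon=\epsilon_0$, gives balls $B_{r_n}(q_n)$.

In the first case $r_n\to0$. If $\dist(q_n,\partial C_n)/r_n\to\infty$, add $q_n$ and a point at distance $r_n$ from it. Otherwise we may assume that this ratio is bounded. Add the boundary point nearest to $q_n$ and a second boundary point at distance $r_n$ from it.

In the second case $r_n$ is bounded below. Add $q_n$ if the neck is a cylinder, and the boundary point nearest to $q_n$ if it is a strip.

In all cases the new limit curve has a new component $S$, on which $B_{r_n}(q_n)$ converges to a ball with uniformly bounded derivatives. The rescaled balls converge smoothly to a flat one with $f=0$. So $e(S)\ge\hbar$, where $\hbar$ depends only on $\epsilon_0$ and not on the step. The process stops after at most $K/\hbar$ steps, which proves the claim.

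\subsection{Constructing the limit, first part}
By \eqref{good} and Lemma \ref{std}, a subsequence satisfies (C1) for a solution $(P,A,\phi)$ of finite energy on $C'^\circ$. We may also assume that the twist angles of the necks converge. Their limits define $\widetilde C'$.

We next choose frames on the necks. If $y$ is a connecting node or an original interior marked point, it lies over a pole $w$. We use the coordinates of the spine, up to translation, as plumbing coordinates at $y$; this is the usual local description of the forgetful map. Then $N_{n,y}$ is a subcylinder of the spine, on which $\delta_w\ge\delta-c$. We use the frame $\kappa_n$ and put $h=h_w$.

Every other neck has a frame of type $h=1$ with $|a_n|\le ce^{-2\delta}$. For these necks we put $\xi_n=0$ and let $\hat\zeta^n$ be empty. On strips the frame is given by \S\ref{frames} and \eqref{f}. The same applies at auxiliary points and old tree nodes, where the collar has trivial holonomy.

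It remains to find this frame at a new tree node $y$, whose neck has length $2l_n$. The middle circle bounds a disc $\Omega_n$ in the normalization of $C_n$, over which $A_n$ is smooth. The forgetful map to the local universal family of $C^{st}$ contracts the tree cut off by $y$. So it sends $\Omega_n$ holomorphically into a coordinate ball, and $\partial\Omega_n$ to a loop of length at most $ce^{-l_n}$. By Stokes' theorem for the Euclidean K\"ahler form, $\int_{\Omega_n}\nu_{C_n}\le ce^{-2l_n}$. The distance from the holonomy of $\partial\Omega_n$ to $1$ is at most $\int_{\Omega_n}|F_{A_n}|\le ce^{-2l_n}$. Hence there is a frame of type $1$ with $|a_n|\le ce^{-2l_n}$ on the middle circle. By \eqref{cyl} and \eqref{f}, $|a_n|\le ce^{-2\delta}$ on the neck.

Increase $R$ if necessary. By \eqref{good}, Theorem \ref{neck} now applies to each cylinder or strip in $N_{n,y}(R)$, for large $n$. It gives
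\begin{equation}\label{est}
|\partial_\theta\phi_n|+|\partial_t\phi_n+\nabla\mu_{\xi_n}(\phi_n)|\le ce^{-\sigma\delta}.
\end{equation}

Denote all these frames by $\kappa_n$. The frames $\rho_n^{-1}\kappa_n$ of $P$ have locally bounded first derivatives, because $a_n$ is bounded and $\rho_n^*A_n$ converges. So a subsequence converges locally uniformly to a frame $\kappa$ of type $h$. This holds on the ends of $C'^\circ$, and also on the connecting spheres and terminal discs away from their special points.

In the frame $\kappa_n$, parallel transport along at most one turn of a circle differs from the identity by $O(\sup|a_n|)$. The bounds on $a_n$ therefore show that $\kappa$ is parallel on the circles and intervals at infinity. By \eqref{spine} it is also parallel on the connecting spheres and terminal discs. Over each collar of $\widetilde C'$, take the flat bundle with a parallel frame of type $h$, and attach it by means of $\kappa$. This defines $(P,A)$ on $\widetilde C'$. On each annulus $Z_w$, the frame $\kappa$ is parallel and of type $h_w$.

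\subsection{Constructing the limit, second part}
Choose $R_n\to\infty$ so slowly that, in the frames $\kappa_n$ and $\kappa$, the distance between $\phi_n$ and $\phi$ tends to zero uniformly on $\{\delta\le R_n\}$. Let $\gamma_{n,y}$ be the path traced by $\phi_n$ along the generator $\theta=0$ of $N_{n,y}(R_n)$.

For any path, the integrand of $D_{\hat\zeta^n}$ is at most $|\dot\gamma+\nabla\mu_{\xi_n}(\gamma)|$. Indeed, either $V_{\hat\zeta^n}=-\nabla\mu_{\xi_n}$ at the point in question, or $\nabla\mu_{\xi_n}=0$ there. Hence \eqref{est} and \eqref{oldcollar} give
\[
D_{\hat\zeta^n}(\gamma_{n,y})\le ce^{-\sigma R_n}\to0 .
\]
Here the half-infinite parts are rectifiable, by Theorem \ref{chains}(1) applied to their compact subintervals.

Apply Theorem \ref{chains}(2) simultaneously to all the necks in the spine of $w$. Their paths converge to $\zeta$-chains $\gamma_y$ for one flag $\zeta\subset\ft_w\subset\g^{h_w}$. On the other necks the defect is the length, so the limits $\gamma_y$ are constant. By the choice of $R_n$, the endpoints of $\gamma_y$ are the limits of $\phi$ at the adjacent ends of $C'^\circ$.

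Since $\partial_\theta\phi_n\to0$ uniformly on $N_{n,y}(R_n)$, all generators give the same limit $\gamma_y$. Comparing $\theta=0$ with $\theta=2\pi$ shows that $\gamma_y$ lies in $X^h$. So $\gamma_y$ defines a section over the collar that is parallel in the $\theta$-direction. At auxiliary points the holonomy is trivial, and the solution extends by Corollary \ref{puncture}. We have obtained a prestable object $\CC'$. Let $\CC$ be its stabilization.

\subsection{The sequence converges to the limit}
Horizontal lifts of generators are constant in the frames $\kappa_n$ and $\kappa$. So (C2) follows from $\rho_n^{-1}\kappa_n\to\kappa$, the choice of $R_n$, and the convergence $\gamma_{n,y}\to\gamma_y$.

For (C3), estimate \eqref{est} gives $|\partial_t\phi_n|\le c(|\xi_n|+e^{-\sigma R})$ on $N_{n,y}(R)$. It also bounds the defect $D_{\xi_n}$ along the generators of each cylinder or strip. By Theorem \ref{chains}(1), $\int|\partial_t\phi_n|\,dt\le c$ on each generator. Since $|d_{A_n}\phi_n|^2=2|\partial_t\phi_n|^2$, we get from \eqref{f}
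\[
\YMH\big(\CC_n;N_{n,y}(R)\big)\le c\big(|\xi_n|+e^{-\sigma R}+e^{-2R}\big).
\]
This proves (C3). Conditions (C1) and (C3) give the convergence of the energy.

In the situation of the last assertion of the theorem, we can take $h_w$ in the given conjugacy class, $\xi_n=0$, and $\zeta^n$ empty. The defect is then the length, so the limit paths over $w$ are constant. This completes the proof of Theorem \ref{main}. \qed

\medskip
At auxiliary points, boundary marked points, old boundary nodes and old tree nodes, \eqref{est} bounds $d_{A_n}\phi_n$ in $L^p$ for a smooth metric and some $p>2$. By Lemma \ref{std}, the convergence is smooth across these points, modulo gauge and subsequences.

\section{An example, and noncompact targets}\label{sec:ex}

\subsection{Flags of maximal length occur}

\begin{prop}
Let $G=(S^1)^m$ act on $X=(\mathbb{CP}^1)^m$, and let $L$ be the product of the equators. There are twisted holomorphic maps from smooth annuli, of constant energy and without interior marked points, whose limit contains a chain that is not a $\zeta$-chain for any flag with fewer than $m$ entries.
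\end{prop}

\begin{proof}
On one factor take an affine coordinate $u$, the form $\omega=4(1+|u|^2)^{-2}dx\wedge dy$ and the moment map $\mu=\tanh\log|u|$. Let the domain be $[0,N]\times S^1$, with one marked point on $\{t=0\}$. As $N\to\infty$ the other boundary circle shrinks, and $0\le f\le ce^{-2t}$ by \eqref{f}.

In a gauge where $u=e^\psi$ is positive, the first equation of \eqref{eq} determines $A$ and gives $F_A=-\Delta\psi\,dt\wedge d\theta$. So solutions with one simple zero, at $p=(N-s,0)$, correspond to solutions of
\[
\Delta\psi=f\tanh\psi+2\pi\delta_p,\qquad \psi|_{\partial}=0,
\]
where $\delta_p$ is the Dirac mass. By the energy identity \cite{CGS} and $\mu|_L=0$, their energy is twice the area of a hemisphere, namely $4\pi$.

Let $N\to\infty$ and $s/N\to0$. Let $\psi_0\le0$ solve $\Delta\psi_0=2\pi\delta_p$ with zero boundary values. Fourier expansion in $\theta$ gives $\psi_0=-st/N+o(1)$ in $C^1$, uniformly for $t\le 2N/3$. The function $v=\psi-\psi_0$ must solve $\Delta v=f\tanh(\psi_0+v)$, with zero boundary values. Here $0$ is a subsolution, and the solution $\bar v\ge0$ of $\Delta\bar v=f\tanh\psi_0$, $\bar v|_\partial=0$, is a supersolution. So there is a solution with $0\le v\le\bar v$.

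The Green function at $(x,y)$ is bounded in absolute value by $c(1+t(y)+\log^+|x-y|^{-1})$. Since $f\le ce^{-2t}$ and $\psi_0\to0$ locally uniformly, $\bar v\to0$ uniformly. Then $\Delta v\to0$ uniformly as well, so $v\to0$ in $C^1$.

Now take $N=n^{m+1}$, and $s=n^{m+1-j}$ on the $j$th factor. Uniformly on $[0,N/2]\times S^1$,
\[
\log|u_j|=-t/n^j+o(1),\qquad |d_A\phi|\to0 .
\]
So this region contributes no nonconstant component to the limit. Its image converges, modulo $G$, to the staircase
\[
(1,1,\dots,1)\to(0,1,\dots,1)\to\cdots\to(0,0,\dots,0),
\]
which is therefore part of a collar path. The $j$th step is a nonconstant trajectory of $-\nabla\mu_\xi$ only if $\xi_j\ne0$ and $\xi_i=0$ for all $i>j$. Different steps thus need different entries of the flag.
\end{proof}

Odd reflection of $\psi$ across the boundary gives the same phenomenon on closed tori with one marked point, for the doubled area form.

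\subsection{Convex targets}
The following hypothesis is a form of the convexity condition of \cite{CGMS}, and the maximum principle argument is theirs. It holds for linear actions on $\mathbb C^k$ with proper moment map.

\begin{cor}
Suppose that $\mu$ is proper and $L$ is compact. Suppose there is a proper invariant function $\Phi:X\to[0,\infty)$ such that, on some set $\{\Phi\ge c_0\}$, the form $\lambda=-d\Phi\circ J$ satisfies $d\lambda(v,Jv)\ge0$, and $d\Phi(J\X_{\mu(x)})\ge0$. Then all solutions on smooth marked curves of the fixed type, with relatively compact image and $\YMH\le K$, take values in one compact invariant set. Hence Theorem \ref{main} compactifies the space of these solutions.
\end{cor}

\begin{proof}
In a holomorphic coordinate $s+it$, equation \eqref{eq} gives
\[
\Delta(\Phi\circ\phi)\,ds\wedge dt=d\big(\lambda(d_A\phi)\big)=d\lambda(d_A\phi,d_A\phi)+d\Phi(J\X_{\mu(\phi)})\,\nu .
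\]
So $\max(\Phi\circ\phi,c_0)$ is subharmonic. It is bounded, so the punctures do not affect the maximum principle. If the curve has boundary, this function is at most $\max(c_0,\max_L\Phi)$.

If the curve is closed, the function is constant. The areas $\int\nu_C$ have a positive lower bound on the compact Deligne--Mumford space, so $|\mu(\phi)|^2\le cK$ at some point. Properness of $\mu$ then bounds the constant.
\end{proof}

\end{document}
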